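# The Riemann–Hilbert isomorphism for the degenerate fifth Painlevé equation via normal families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acosta-Humánez, van der Put and Top proved that the extended Riemann–Hilbert map of the degenerate fifth Painlevé equation is an analytic isomorphism. We give an elementary proof for all parameters, including the resonant ones. The map is injective by Liouville's theorem, so its image is open. The image is closed by Montel's theorem and one Wronskian computation. No existence theorem for Riemann–Hilbert problems is used.

## 1. Introduction

For $\theta_0,\theta_1\in\mathbb C$, the degenerate fifth Painlevé equation is

$$
\frac{d^2q}{dt^2}=\frac12\Big(\frac1q+\frac1{q-1}\Big)\Big(\frac{dq}{dt}\Big)^2-\frac1t\frac{dq}{dt}+\frac{2\theta_0^2(q-1)}{t^2q}-\frac{2\theta_1^2q}{t^2(q-1)}+8q(q-1). \tag{1}
$$

Put $t=e^u$, $\lambda_j=e^{\pi i\theta_j}$ and $s_j=\lambda_j+\lambda_j^{-1}$. We write $\mathcal M$ for the moduli space of connections $\mathcal M^+(\theta_0,\theta_1)\times_T\tilde T$ of [1], and $\mathcal R$ for the monodromy space $\mathcal R^+(s_0,s_1)$. Both are defined in §2. The main result of [1] is the following.

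**Theorem.** *Let $\theta_0,\theta_1\in\mathbb C$ be arbitrary.*

1. *The extended Riemann–Hilbert map $\mathrm{RH}^+\colon\mathcal M\to\mathcal R\times\mathbb C$ is biholomorphic.*
2. *Equation (1) has the Painlevé property: every local solution extends to a meromorphic function of $u\in\mathbb C$.*
3. *$\mathcal M$ is the Okamoto–Painlevé space of (1). That is, the phase space of (1) is a dense open subset of $\mathcal M$, its vector field extends holomorphically to $\mathcal M$, and $u$ maps every leaf isomorphically onto $\mathbb C$. The leaves correspond bijectively to the solutions, apart from a projective line of leaves with $q\equiv j$ for each $j$ with $\theta_j=0$.*

**Previous proofs.** The only proof of the full theorem that I know is the one in [1]. It takes bijectivity from the general Riemann–Hilbert theorem of van der Put and Saito [2, Theorem 1.7]. That theorem rests on:

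- the Hukuhara–Turrittin formal classification;
- multisummation and the analytic classification of irregular singularities;
- gluing of local connections and GAGA.

To pass from differential modules to points of $\mathcal M$, the proof also uses the classification of invariant lattices and the splitting theorem for vector bundles on $\mathbb P^1$. It then concludes as in [3].

The same method treats $\mathrm P_{\mathrm{III}}(D_6)$ and $\mathrm P_{\mathrm{III}}(D_7)$ in [4]. The general theory of Inaba and Saito [5] concerns unramified singularities. Inaba [6] constructs ramified isomonodromic deformations but does not establish the Riemann–Hilbert correspondence. The Painlevé property alone has other proofs, for example in Shimomura [7], but these do not give part 1.

**What is new.** The theorem is that of [1]; the contribution is a proof that uses none of the machinery above. We never construct a connection from prescribed monodromy data. We show only that a limit of realizable data is realizable, and then use the connectedness of $\mathcal R$. The limit exists by Montel's theorem. It does not degenerate because the two leading terms of a Wronskian have degrees of different parity.

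We use basic function theory and the basic theory of linear differential equations, including convergence of Frobenius series [12, Ch. 4]. We also use one textbook fact, which the earlier proof needs as well.

> **Osgood's theorem** [11, Ch. 0]. An injective holomorphic map between complex manifolds of the same dimension is a biholomorphism onto an open subset.

**Credit.** The continuity method is due to Klein and Poincaré. Schlesinger applied it to Riemann's problem for regular singularities (see [9]). The quotient and Wronskian arguments go back to Riemann. The integral equation in §3 is a standard device [10], and explicit local models are standard in Riemann–Hilbert analysis [8]. The normal forms in §2 and the Lax pair in §5 are those of [1], and we verify them here.

**Conventions.** The spaces in [1] and equation (1) depend only on $\theta_j^2$, so we assume $\operatorname{Re}\theta_j\ge0$. A prime means $d/dz$ and a dot means $d/du$. A matrix function is a *unit* at a point if it is holomorphic and invertible there. The standard basis of $\mathbb C^2$ is $\varepsilon_1,\varepsilon_2$.

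## 2. The two spaces

### Connections

A system $zZ'+BZ=0$, with $B$ meromorphic at $\infty$, has *type $t$* if

$$
B=O(z),\qquad \operatorname{tr}B=-1+O(1/z),\qquad \det B=-t^2z+O(1).
$$

Multiplying $Z$ by a unit at $\infty$ conjugates $B$ and adds $O(1/z)$, so it preserves the type.

Put $D=\operatorname{diag}(1,z)$. A *marked system* consists of a number $u\in\mathbb C$, two lines $l_0,l_1\subset\mathbb C^2$, and an equation

$$
Y'+AY=0,\qquad A=\frac1{z(z-1)}\begin{pmatrix}a&c\\ b&-a\end{pmatrix},\qquad a,b,c\in\mathbb C[z].
$$

We require that the residue $A_j$ of $A$ at $j=0,1$ act on $l_j$ by $-\theta_j/2$, and that the system for $Z=DY$ have type $t=e^u$. That system has matrix

$$
B=\frac1{z-1}\begin{pmatrix}a&c/z\\ zb&-a\end{pmatrix}-\begin{pmatrix}0&0\\0&1\end{pmatrix}.
$$

So the conditions on $A$ are $\deg a\le2$, $\deg b\le1$, $\deg c\le3$, and

$$
(a^2+bc)(j)=\theta_j^2/4\quad(j=0,1),\qquad a^2+bc+za=t^2z^3+O(z^2). \tag{2}
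$$

Let $G$ be the group of matrices $g=\begin{pmatrix}\alpha&k\\0&\beta\end{pmatrix}$, with $\alpha,\beta\in\mathbb C^*$ and $k$ a polynomial of degree at most $1$. It acts by $Y\mapsto gY$ and $l_j\mapsto g(j)l_j$. The space $\mathcal M$ is the set of marked systems modulo $G$.

The last condition in (2) forces $b\ne0$. The action sends $(a,b)$ to $(a+kb/\alpha,\ \beta b/\alpha)$. Hence the zero $q\in\mathbb P^1$ of $b$ is an invariant, with $q=\infty$ if $b$ is constant. There are unique normal forms

$$
b=z-q,\quad a=p\in\mathbb C\qquad(q\ne\infty), \tag{3}
$$

$$
b=1+b_1z,\quad a=a_2z^2\qquad(q\ne0). \tag{4}
$$

These are the two charts of [1, §2.3], with the lines added. They give $\mathcal M$ its complex structure.

### Monodromy data

Put $M_\infty(\sigma)=\begin{pmatrix}-\sigma&-1\\1&0\end{pmatrix}$. The space $\mathcal R$ consists of the tuples $\rho=(M_0,M_1,\sigma,L_0,L_1)$, with $M_j\in\mathrm{SL}_2(\mathbb C)$, $\sigma\in\mathbb C$ and lines $L_j\subset\mathbb C^2$, such that

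$$
M_0M_1M_\infty(\sigma)=I,\qquad M_j|_{L_j}=\lambda_j .
$$

A non-scalar $2\times2$ matrix determines its eigenline for a given eigenvalue, and does so holomorphically. Thus the lines carry information only where $A_j=0$ or $M_j=\pm I$. There they are the level structures by which [1] resolves the singular points of the two spaces.

**Lemma 1.** *$\mathcal R$ is a connected complex manifold of dimension $2$, and $\mathcal M$ is a complex manifold of dimension $3$. The subset $\mathcal M^\circ=\{q\ne0,1,\infty\}$ is dense, and $(q,p,u)$ identifies it with $(\mathbb C\setminus\{0,1\})\times\mathbb C^2$.*

*Proof.* Let $\mathcal C_j$ be the set of pairs $(M,L)$ with $M\in\mathrm{SL}_2$ and $M|_L=\lambda_j$. Let $\mathcal A_j$ be the set of pairs $(N,l)$ with $\operatorname{tr}N=0$ and $N|_l=-\theta_j/2$. Each is a bundle of affine lines over $\mathbb P^1$, hence a connected smooth surface.

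For a point of $\mathcal R$, the first row of $M_0=(M_1M_\infty)^{-1}$ is $\big(-(M_1)_{21},\,(M_1)_{11}\big)$. So the two sets $\mathcal U_j=\{(M_j)_{11}\neq0\}$ cover $\mathcal R$, and $M_{1-j}$ is non-scalar on $\mathcal U_j$. On $\mathcal U_j$ the equation

$$
s_{1-j}=\operatorname{tr}(M_jM_\infty)=-\sigma (M_j)_{11}+(M_j)_{12}-(M_j)_{21}
$$

determines $\sigma$, and then $M_{1-j}$ and $L_{1-j}$ are determined. Hence $\mathcal U_j$ is isomorphic to $\{M_{11}\ne0\}\subset\mathcal C_j$, which is smooth and connected. The two sets meet at the point with $M_1=\begin{pmatrix}\lambda_1&0\\1&\lambda_1^{-1}\end{pmatrix}$.

In chart (3), the last condition in (2) says that $c=t^2z^2+O(z)$. So $c$ is given by $c(0)$ and $c(1)$, subject to

$$
p^2+(j-q)\,c(j)=\theta_j^2/4\qquad(j=0,1). \tag{5}
$$

This gives the description of $\mathcal M^\circ$. Where $q\ne1-j$, equation (5) determines $c(1-j)$, and $A_{1-j}$ is non-scalar. So $(A_j,l_j,u)$ identifies this part of the chart with an open subset of $\mathcal A_j\times\mathbb C$.

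Near $q=\infty$, that is $b_1=0$, use (4) and write $c=\sum c_iz^i$. The values $c(0),c(1)$ and both lines are determined by $a_2$ and $b_1$. The remaining equations are

$$
a_2^2+b_1c_3=0,\qquad c_3+b_1c_2+a_2=t^2. \tag{6}
$$

At $b_1=0$ we have $a_2=0$, and the Jacobian with respect to $(b_1,c_3)$ is $c_3=t^2\neq0$. So $(a_2,c_2,u)$ are local coordinates. In each of these charts $q$ is nowhere locally constant, so $\mathcal M^\circ$ is dense. ∎

## 3. Local solutions and the map $\mathrm{RH}^+$

Let $\tilde X$ be the universal cover of $X=\mathbb C\setminus\{0,1\}$. Fix small disjoint closed discs $\Delta_j$ centred at $j=0,1,\infty$. Fix standard generators $\gamma_j$ of $\pi_1(X)$, each running along a tail to $\Delta_j$, once positively around $j$, and back. Continuation along $\gamma_j$ sends a fundamental matrix $Y$ to $YM_j$, and we arrange the loops so that $M_0M_1M_\infty=I$. Near $j$, a function on $\tilde X$ is read by continuation along the tail, with a fixed branch of the logarithm.

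### The irregular point

Put $w=2tz^{1/2}=2\exp(u+\frac12\log z)$, regarded as a point of the Riemann surface of the logarithm. A star denotes continuation along $\gamma_\infty$, which is $z\mapsto e^{-2\pi i}z$, or $w\mapsto e^{-\pi i}w$.

**Lemma 2.** *Let $zZ'+BZ=0$ have type $t=e^u$.*

*(a) The solutions that tend to $0$ along the ray $\arg w=0$ form a line $\mathbb C\varphi$. Locally, $\varphi$ can be chosen holomorphic in $u$ and in any holomorphic parameters of $B$.*

*(b) The matrix $Z=(-\varphi^*,\varphi)$ is a fundamental matrix, and $Z^*=ZM_\infty(\sigma)$ for some $\sigma$. We call $Z$ canonical.*

*(c) If $Z,\tilde Z$ are canonical matrices of two systems with the same $u$ and $\sigma$, then $Z\tilde Z^{-1}$ is holomorphic at $\infty$.*

*Proof.* Write $B=zN+R+O(1/z)$. Type $t$ means that $N^2=0$, $\operatorname{tr}R=-1$ and $\operatorname{tr}NR=t^2$. Take $v$ with $Nv\ne0$. In the basis $(Nv/t,\,v)$ we have $N=\begin{pmatrix}0&t\\0&0\end{pmatrix}$ and $R_{21}=t$.

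A further change of basis $I+S/z$ adds $[N,S]$ to $R$, and $[N,S]$ can be any traceless upper triangular matrix. So a unit $H$ at $\infty$, locally holomorphic in the parameters, brings $B$ to the form

$$
\begin{pmatrix}-3/4&tz\\ t&-1/4\end{pmatrix}+O(1/z).
$$

Substitute $Z=HFV$, where $F=\operatorname{diag}(z^{3/4},z^{1/4})\begin{pmatrix}1&1\\-1&1\end{pmatrix}$. The system becomes

$$
\frac{dV}{dw}=\big(\operatorname{diag}(1,-1)+E(w)\big)V,\qquad E(w)=O(w^{-2}).
$$

The vector $e^{-w}f(w)$ solves it if

$$
f(w)=\varepsilon_2-\int_w^{+\infty}\operatorname{diag}\big(e^{2(w-s)},1\big)E(s)f(s)\,ds .
$$

Consider this equation on the region $|w|\ge r_0$, $|\arg w|\le\pi$, for bounded continuous $f$ holomorphic in the interior. Integrate along the circular arc from $w$ to $|w|$, and then along the real axis. On this path $\operatorname{Re}s$ increases, so $|e^{2(w-s)}|\le1$. Also $\int|s|^{-2}|ds|\le(\pi+1)/|w|$.

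For large $r_0$ the equation is therefore a contraction, locally uniformly in the parameters. Its solution is holomorphic in the parameters and gives a solution

$$
\varphi=e^{-w}HF\big(\varepsilon_2+O(1/w)\big),\qquad|\arg w|\le\pi . \tag{7}
$$

Since $F^*=iF\begin{pmatrix}0&1\\1&0\end{pmatrix}$, it follows that

$$
Z=(-\varphi^*,\varphi)=HF\big(I+O(1/w)\big)\operatorname{diag}(-ie^{w},e^{-w}),\qquad 0\le\arg w\le\pi. \tag{8}
$$

So $Z$ is a fundamental matrix, and its first column is unbounded on $\arg w=0$. This proves (a).

By construction, the monodromy matrix of $Z$ has second column $-\varepsilon_1$. It has determinant $1$, because $\operatorname{tr}B=-1+O(1/z)$ makes $\det Z$ single-valued. This proves (b).

In (c), $Z\tilde Z^{-1}$ is single-valued. By (8) it equals $HF(I+O(1/w))F^{-1}\tilde H^{-1}$ on a full turn of the $z$-plane. Conjugation by $F$ enlarges a matrix by a factor at most $O(|z|^{1/2})=O(|w|)$. So $Z\tilde Z^{-1}$ is bounded, hence holomorphic at $\infty$. ∎

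### The map

Take a marked system, fix $j\in\{0,1\}$, and put $\zeta=z-j$. For $n\ge1$ the matrix $A_j+\theta_j/2+n$ has the nonzero eigenvalues $n$ and $n+\theta_j$. By Frobenius' method, the solutions $\zeta^{\theta_j/2}f(\zeta)$ with $f$ holomorphic correspond bijectively to their initial values $f(0)\in\ker(A_j+\theta_j/2)$. They depend holomorphically on the system and on $f(0)$. Those with $f(0)\in l_j$ form the *marked line of solutions* at $j$. Continuation along $\gamma_j$ acts on it by $\lambda_j$.

Call a fundamental matrix $Y$ *canonical* if $DY$ is canonical. It is unique up to a scalar. Let $M_0,M_1,M_\infty(\sigma)$ be its monodromy matrices, and let $L_j$ be the line for which $YL_j$ is the marked line of solutions. This defines $\rho\in\mathcal R$.

If $g\in G$, then $DgD^{-1}$ is a unit at $\infty$, so $gY$ is canonical for the transformed system and gives the same $\rho$. We obtain the map

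$$
\mathrm{RH}^+=(\rho,u)\colon\ \mathcal M\to\mathcal R\times\mathbb C .
$$

It is holomorphic, because $Y$ and the marked solutions can locally be chosen holomorphic in the parameters.

This is the map of [1, §4]. There the solution basis $e_1,e_2$ has Stokes matrix $\begin{pmatrix}1&0\\ \sigma&1\end{pmatrix}$ and topological monodromy $M_\infty(\sigma)$. So $e_2$ is the solution that decays in the singular direction, and $e_1=-e_2^*$. Choosing another singular direction $\arg w\in\pi\mathbb Z$ conjugates the data by a power of $M_\infty(\sigma)$, which is an automorphism of $\mathcal R$.

### Local models

Fix $(\rho,u)$. We attach to it three matrices $\Phi_j$, each with the prescribed monodromy around its own point.

*At $\infty$*, choose $\nu$ with $2\cos2\pi\nu=\sigma$. Let $\Phi_\infty$ be a canonical matrix of the Bessel system $zZ'+B_\nu Z=0$, where

$$
B_\nu=\begin{pmatrix}-\frac12-\nu&tz\\ t&-\frac12+\nu\end{pmatrix}.
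$$

This system has type $t$. Its only finite singularity is a simple pole at $0$, so its monodromy has eigenvalues $-e^{\pm2\pi i\nu}$ and trace $-\sigma$. By Lemma 2(b), $\Phi_\infty^*=\Phi_\infty M_\infty(\sigma)$. Since $\operatorname{tr}B_\nu=-1$, $\det\Phi_\infty$ is a nonzero constant times $z$.

*At $j=0,1$*, write $\theta=\theta_j$ and $\lambda=\lambda_j$. Choose $C\in\mathrm{SL}_2(\mathbb C)$ with first column in $L_j$, so that $C^{-1}M_jC=\begin{pmatrix}\lambda&\mu\\0&\lambda^{-1}\end{pmatrix}$. For a function $m$, put

$$
T(m)=\begin{pmatrix}\zeta^{\theta/2}&\zeta^{\theta/2}m\\0&\zeta^{-\theta/2}\end{pmatrix},
\qquad\text{so that}\qquad
T(m)'\,T(m)^{-1}=\begin{pmatrix}\frac{\theta}{2\zeta}&\zeta^\theta m'\\0&-\frac{\theta}{2\zeta}\end{pmatrix}. \tag{9}
$$

Define $\Phi_j=T(m)C^{-1}$, where

$$
m=\frac{\mu}{\lambda-\lambda^{-1}}\quad\text{if }\theta\notin\mathbb Z,\qquad
m=\frac{\mu\log\zeta}{2\pi i\lambda}\quad\text{if }\theta\in\mathbb Z_{\ge0}.
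$$

Then $\Phi_j$ has monodromy $M_j$ and determinant $1$, and $\Phi_j'\Phi_j^{-1}$ has at most a simple pole.

Call a holomorphic row vector $r$ on $\tilde X$ *admissible* for $\rho$ if, for each $j=0,1,\infty$:

- continuation along $\gamma_j$ sends $r$ to $rM_j$;
- the single-valued row $r\Phi_j^{-1}$ extends holomorphically to the point $j$.

**Lemma 3.** *A matrix $Y$ with rows $x,y$ is a canonical matrix of a marked system with data $(\rho,u)$ if and only if $x$, $y$ and $zy$ are admissible and $\det Y$ is a nonzero constant.*

*Proof.* The admissibility conditions say that $Y$ has monodromy matrices $M_j$, and that

$$
H_0=Y\Phi_0^{-1},\qquad H_1=Y\Phi_1^{-1},\qquad H_\infty=DY\Phi_\infty^{-1}
$$

are holomorphic at $0$, $1$, $\infty$ respectively.

Suppose that the conditions hold. The $H_j$ have constant nonzero determinants, so they are units. The matrix $A=-Y'Y^{-1}$ is single-valued, holomorphic and traceless on $X$. By (9) it has at most a simple pole at $j=0,1$, and its residue acts on $l_j=\mathbb C\,H_j(j)\varepsilon_1$ by $-\theta_j/2$. With this marking, $YL_j$ is the marked line of solutions. Finally, $DY=H_\infty\Phi_\infty$ is a canonical matrix of a system of type $t$. In particular $A$ is rational, and we have the required marked system.

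Conversely, let $Y$ be canonical with data $(\rho,u)$. Then $\det Y$ is constant, and $H_\infty$ is holomorphic by Lemma 2(c).

At $j=0,1$, the first column of $YC$ is $\zeta^{\theta/2}f$ with $f(0)\neq0$. Complete $f$ to a unit $H$ with $\det H=\det Y$. Then $H^{-1}YC=T(\tilde m)$ for some $\tilde m$, and by (9) $\zeta^\theta\tilde m'$ has at most a simple pole. We get

$$
H^{-1}H_j=\begin{pmatrix}1&\eta\\0&1\end{pmatrix},\qquad \eta=\zeta^\theta(\tilde m-m).
$$

The function $\eta=\sum\eta_n\zeta^n$ is single-valued, and $\zeta\eta'-\theta\eta=\zeta^{\theta+1}(\tilde m'-m')$ is holomorphic. So $(n-\theta)\eta_n=0$ for $n<0$. Since $\operatorname{Re}\theta\ge0$, $\eta$ is holomorphic, and so is $H_j$. ∎

## 4. Proof of part 1

### The map is an open embedding

Let $Y,\tilde Y$ be canonical matrices with the same data $(\rho,u)$. By Lemma 3, $g=Y\tilde Y^{-1}$ is entire with constant nonzero determinant, and $DgD^{-1}$ is bounded at $\infty$. Thus $g_{11}$, $g_{22}$, $g_{12}/z$ and $zg_{21}$ are bounded at $\infty$. By Liouville's theorem, $g\in G$. It carries $\tilde YL_j$ to $YL_j$, so it respects the markings.

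Hence $\mathrm{RH}^+$ is injective. By Lemma 1 and Osgood's theorem, it is a biholomorphism onto an open subset of $\mathcal R\times\mathbb C$.

Now fix $u$. The set of $\rho$ for which $(\rho,u)$ is in the image is open and nonempty. Since $\mathcal R$ is connected, it remains to show that this set is closed.

### Two facts about admissible rows

**Lemma 4.** *If $r\ne0$ and $fr$ are admissible, where $f$ is a polynomial, then $\deg f\le1$.*

*Proof.* The Wronskian $W=r_1r_2'-r_1'r_2$ is single-valued, because $\det M_j=1$. Near $j=0,1$ we have $r=h\Phi_j$ and $r'=(h'+h\Phi_j'\Phi_j^{-1})\Phi_j$ with $h$ holomorphic. So $W$ has at most simple poles there, and $z(z-1)W$ is entire.

Near $\infty$, write $r=h\Phi_\infty$, so that $zr'=(zh'-hB_\nu)\Phi_\infty$. Up to a nonzero constant factor,

$$
W=t\,h_2^2-t\,zh_1^2-2\nu h_1h_2+z(h_1h_2'-h_1'h_2).
$$

Let $d_i$ be the degree of $h_i$ at $\infty$, that is, the exponent of its leading power of $z$, with $d_i=-\infty$ if $h_i=0$. The first two terms have degrees $2d_2$ and $2d_1+1$, so they cannot cancel. The other terms have degree at most $d_1+d_2$, which is less than the larger of these two. Thus $W\neq0$, and $W$ has degree $\max(2d_2,\,2d_1+1)$.

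If $\deg f\ge2$, then $d_1,d_2\le-2$, and $W$ has degree at most $-3$. Then $z(z-1)W$ is a nonzero entire function that vanishes at $\infty$, which is impossible. ∎

Let $\rho_n\to\rho$ in $\mathcal R$. Choose the matrices $C$ for $\rho_n$ so that they converge to those for $\rho$. Choose $\nu_n\to\nu$, which is possible because the cosine is an open map. By the explicit formulas and Lemma 2(a), the models can then be taken to converge locally uniformly: $\Phi_{j,n}\to\Phi_j$.

Let $\Pi$ be the sphere minus the interiors of the three discs $\Delta_j$. Fix a compact set $K\subset\tilde X$, with nonempty interior, whose projection contains $\Pi$. Put $\|r\|=\max_K|r|$. This is a norm on holomorphic rows.

**Lemma 5.** *Let $r_n$ be admissible for $\rho_n$, with $\|r_n\|$ bounded. Then a subsequence converges locally uniformly on $\tilde X$, and every such limit is admissible for $\rho$.*

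*Proof.* The monodromy matrices converge, so $(r_n)$ is bounded on every deck translate of $K$. Hence it is bounded on compact subsets of the preimage of $\Pi$. Therefore the rows $h_{j,n}=r_n\Phi_{j,n}^{-1}$ are uniformly bounded on $\partial\Delta_j$. By the maximum principle they are uniformly bounded on $\Delta_j$.

It follows that $r_n=h_{j,n}\Phi_{j,n}$ is locally bounded above the punctured discs, first on the chosen branches and then, by monodromy, on all branches. So $(r_n)$ is locally bounded on $\tilde X$, and Montel's theorem gives a convergent subsequence.

A limit $r$ has the monodromy prescribed by $\rho$. Along the subsequence, the $h_{j,n}$ converge uniformly on $\partial\Delta_j$, hence on $\Delta_j$. So $r\Phi_j^{-1}$ is holomorphic at $j$. ∎

### The image is closed

Suppose that $\rho_n\to\rho$, and that $(\rho_n,u)$ is realized by a canonical matrix $Y_n$ with rows $x_n,y_n$.

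The group $G$ lets us rescale both rows and subtract $ky_n$ from $x_n$, for any polynomial $k$ of degree at most $1$. Choose $k$ to minimize $\|x_n-ky_n\|$. The minimum is positive, since $\det Y_n\ne0$. After rescaling, we may assume that

$$
\|x_n\|=\|y_n\|=1,\qquad \|x_n-ky_n\|\ge1\quad\text{whenever }\deg k\le1 .
$$

By Lemma 5, along a subsequence $x_n\to x$ and $y_n\to y$, where $x$, $y$ and $zy$ are admissible for $\rho$. Both $x$ and $y$ have norm $1$, and

$$
x\ne ky\quad\text{whenever }\deg k\le1. \tag{10}
$$

Let $Y$ be the matrix with rows $x,y$. Its determinant is a limit of constants, so it is constant. By Lemma 3, it suffices to show that this constant is nonzero.

Suppose that $\det Y=0$. Then $x=fy$ for a meromorphic function $f$ on $\tilde X$. This function is single-valued, since $x$ and $y$ have the same monodromy. It is meromorphic at $0,1,\infty$, since $x\Phi_j^{-1}=f\,y\Phi_j^{-1}$. So $f=f_1/f_2$ with coprime polynomials $f_1,f_2$.

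Choose polynomials $g_1,g_2$ with $g_1f_1+g_2f_2=1$, and put

$$
r=y/f_2=g_1x+g_2y .
$$

The row $r$ is admissible: the first expression gives the condition at $\infty$, and the second gives it at all finite points. Now $x=f_1r$ and $zy=zf_2r$ are admissible. By Lemma 4, $\deg f_1\le1$ and $f_2$ is constant. This contradicts (10).

Hence $(\rho,u)$ lies in the image, and part 1 is proved. ∎

## 5. Proof of parts 2 and 3

On $\mathcal M^\circ$, equation (5) gives

$$
c(z)=t^2z(z-1)+(1-z)\,\frac{p^2-\theta_0^2/4}{q}+z\,\frac{p^2-\theta_1^2/4}{q-1}.
$$

Consider the system

$$
\dot q=4p,\qquad \dot p=2c(q). \tag{11}
$$

Eliminating $p$ gives

$$
\ddot q=\frac12\Big(\frac1q+\frac1{q-1}\Big)\dot q^{\,2}+\frac{2\theta_0^2(q-1)}q-\frac{2\theta_1^2q}{q-1}+8t^2q(q-1),
$$

which is (1) in the variable $u$. So $\mathcal M^\circ$ is the phase space of (1).

**Lemma 6.** *The data $\rho$ are constant along solutions of (11).*

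*Proof.* Put $k(z)=\dfrac{c(z)-c(q)}{z-q}$, a linear polynomial with leading coefficient $t^2$, and put $\Omega=2\begin{pmatrix}0&k\\1&0\end{pmatrix}$. The Lax equation $\dot A=\Omega'+[A,\Omega]$ has the entries

$$
\dot p=2c(q),\qquad \dot b=-4p,\qquad \dot c=2t^2z(z-1)+4pk .
$$

The first two are (11). In the third, both sides are quadratic with leading coefficient $2t^2$. They agree at $z=0,1$, because differentiating (5) gives

$$
(j-q)\,\dot c(j)=4p\,\big(c(j)-c(q)\big).
$$

So the Lax equation holds, and $\partial_u+\Omega$ maps solutions of $Y'+AY=0$ to solutions.

Let $Y$ be the canonical matrix built from (7), locally holomorphic in $u$. On the $z$-ray where $\arg w=0$ for a given $u_0$, its second column decays exponentially in $|z|^{1/2}$, uniformly for $u$ near $u_0$. By Cauchy's estimate, so does the $u$-derivative of that column. By Lemma 2(a), $\partial_u+\Omega$ therefore multiplies this column by a scalar $\kappa(u)$. Continuation along $\gamma_\infty$ gives the same for the first column, so

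$$
\dot Y+\Omega Y=\kappa Y .
$$

Continuing this identity along $\gamma_j$ gives $Y\dot M_j=0$. So the matrices $M_j$, and with them $\sigma$, are constant.

Let $\psi=Yv(u)=\zeta^{\theta_j/2}f$ span the marked line of solutions at $j$. Then $(\partial_u+\Omega)\psi=\kappa\psi+Y\dot v$ is again a solution of the form $\zeta^{\theta_j/2}$ times a holomorphic vector. On $\mathcal M^\circ$ the residue $A_j$ is non-scalar, so every such solution is a multiple of $\psi$. Hence $\dot v\in\mathbb Cv$, and $L_j$ is constant. ∎

By part 1, the field $\partial/\partial u$ on $\mathcal R\times\mathbb C$ pulls back to a holomorphic vector field on $\mathcal M$. Its leaves are the curves

$$
u\longmapsto(\mathrm{RH}^+)^{-1}(\rho,u),\qquad u\in\mathbb C,
$$

and $u$ maps each of them isomorphically onto $\mathbb C$. By Lemma 6, this field agrees with (11) on the dense open set $\mathcal M^\circ$.

A local solution of (1), restricted to a disc where $q\ne0,1,\infty$, therefore lies on a unique leaf. Since $q\colon\mathcal M\to\mathbb P^1$ is holomorphic, the solution extends meromorphically to all $u\in\mathbb C$. This proves part 2. Conversely, every leaf that meets $\mathcal M^\circ$ gives a solution.

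It remains to find the leaves that miss $\mathcal M^\circ$. On such a leaf, $q$ is identically $0$, $1$ or $\infty$.

*The case $q\equiv j\in\{0,1\}$.* By continuity, (11) holds on all of chart (3). So $p=c(j)=0$, which gives $A_j=0$ and $\theta_j=0$. Conversely, let $\theta_j=0$. By Lemma 3 and (9), $A_j=0$ is equivalent to $M_j=I$, so the locus $A_j=0$ is a union of leaves. For each $u$, this locus is the projective line of choices of $l_j$.

*The case $q\equiv\infty$.* The value $a(q)$ is $G$-invariant, so on the overlap of the charts $q=-1/b_1$ and $p=a_2q^2$. Hence $\dot b_1=4a_2$. Near $b_1=0$, equation (6) gives $b_1=-a_2^2/c_3$. Differentiating and cancelling the coordinate $a_2$, we get

$$
\dot a_2=-2c_3+\frac{a_2\dot c_3}{2c_3}.
$$

On $\{q=\infty\}$, which is locally $\{a_2=0\}$, this equals $-2t^2\ne0$. So no leaf lies there.

This proves part 3 and completes the proof of the theorem. ∎
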